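# FAMILIES OF LOW-DEGREE SUBVARIETIES OF GENERIC HYPERSURFACES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The subvarieties of a very general complex hypersurface $X\subset\mathbb P^n$ of degree $d$ are all of general type when $d\ge 2n$, by work of Clemens [7], Ein [12] and Voisin [23]. Away from the lines of $X$, statements of this kind persist down to about $d=3n/2$ (see [8], [10], [20]). For $d\le n$ the hypersurface is rationally connected, but the spaces parametrizing its subvarieties remain positive much longer. The variety of lines, for example, has canonical bundle $\mathcal O(d(d+1)/2-n-1)$, and Starr [22] found a similar threshold for the space $R_e(X)$ of smooth rational curves of degree $e$.

A rational curve in such a space sweeps out a rational surface in $X$, and excluding these surfaces is the approach to non-unirationality proposed by Kollár [16]; see [1], [3], [4]. Beheshti and Riedl [2, Question 1.1] asked for which $d,n,e$ the space $R_e(X)$ contains a rational curve. For $e=1$, Riedl and Yang [20] had shown that there is none if $6n\le d^2+3d+6$, which is essentially optimal. For $e\ge3$, $n\ge20$ and $d\le n$, it is proved in [2] that there is none if
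$$d^2+(2e-1)d\ \ge\ e(e+1)n-3e(e-1)+2,$$
with a similar bound for $e=2$. This requires $d$ to be at least about $e\sqrt n$.

Here we study families of $r$-dimensional subvarieties $\Gamma\subset X$ through the Harder–Narasimhan filtration of the sheaf of forms vanishing on $\Gamma$. As in [7], [12], [23], we differentiate the family with respect to the equation of $X$. This bounds the canonical class of the parameter space unless many slopes are very negative. In that case the theorems of Macaulay, Gotzmann and Green [14] produce an $(r+1)$-fold $\Sigma\supset\Gamma$ of small degree and height, and we differentiate $\Sigma$ instead.

The idea of extracting an auxiliary variety from the failure of a positivity estimate is due to Voisin [23]. It was developed, for lines and planes, in [8], [9], [18]. Heights of moving spaces of functionals on forms are used in [15]. Multiplicative slope filtrations on graded rings are studied in [6], and our Claim 2 is an argument of Grauert–Mülich type.

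Theorem 1 applies as soon as $\binom{d+r}{r+1}$ is slightly larger than $n$. It says that a family of $r$-folds of low degree in $X$ has a parameter space of general type, unless its members lie in $(r+1)$-folds of $X$ of explicitly bounded degree. This proves Lang's geometric conjecture [17] for the Fano schemes of $X$, asymptotically in the whole range where they are of general type (Corollary 1.1). Theorem 2 answers the question of Beheshti and Riedl for all $d$, when $n$ is large and $e$ is at most a small power of $n$. For $e\ge3$ the answer does not depend on $e$: there is a rational curve in $R_e(X)$ exactly when $(d+1)^2\le 4n-3$. We do not settle the question for arbitrary $e$, and so draw no conclusion about unirationality.

## 1. Moving subvarieties

Fix $r\ge1$ and put
$$s=r+1,\qquad D=\binom{d+r}{s}.$$
Let $X=\{F=0\}\subset\mathbb P^n$ be very general of degree $d$, by which we mean that the coefficients of $F$ are algebraically independent over $\mathbb Q$. Subvarieties are reduced and irreducible. Let $\mathcal C_N(X)$ be the open subset of the Chow variety parametrizing $r$-dimensional subvarieties of $X$ of degree at most $N$.

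A *moving subvariety* is a generically finite rational map
$$f:Y\dashrightarrow \mathcal C_N(X)$$
from a smooth projective variety of positive dimension. Let $H_Y$ be the class of the divisor of points $y$ such that $f(y)$ meets a general linear space of codimension $s$. This is the pullback of the hyperplane class of the Chow embedding, so it is big.

**Theorem 1.** *There is a constant $A=A(r)$ with the following property. Suppose that*
$$N\ge2,\qquad d\ge N^A,\qquad D\ge(1+1/N)(n+1).$$
*Let $Z\subset\mathcal C_N(X)$ be the locus of subvarieties contained in an $s$-dimensional subvariety of $X$ of degree at most*
$$k=\frac{s(n+1)}{D-n-1}+\frac12 .$$
*Then:*

(i) *$Z$ is closed and nowhere dense.*

(ii) *For every moving subvariety with $f(Y)\not\subset Z$, the class*
$$K_Y-N^{-A}d^{s}H_Y$$
*is pseudo-effective. In particular $Y$ is of general type.*

(iii) *If $Y$ is a rational or elliptic curve, the $s$-fold swept out by the moving subvariety has degree at most $k$.*

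We first spell out some special cases. For $d\ge3$ the Fano scheme $F_r(X)$ of $r$-planes is empty or smooth of dimension $(r+1)(n-r)-\binom{d+r}{r}$, and its canonical bundle is $\mathcal O(D-n-1)$ [11]. When it has positive dimension, it is therefore of general type exactly for $D>n+1$.

**Corollary 1.1.** *There are $\gamma>0$ and $n_0$, depending only on $r$, such that the following holds if $n\ge n_0$ and $D\ge n+n^{1-\gamma}$. There is a nowhere dense closed subset of $F_r(X)$ containing every subvariety not of general type. Every curve $C$ not contained in this subset has geometric genus $g$ satisfying $2g-2\ge d^r\deg C$.*

Indeed, take $N=\lfloor d^{1/A}\rfloor$. Since $d^s\ge D>n$, the hypotheses of the theorem hold for any $\gamma<1/(As)$ and $n$ large.

Next suppose that $X$ contains no $s$-plane. By [11] we have $\binom{d+s}{s}>(s+1)(n-s)$. For large $d$ this gives $k<2$, so $Z$ is empty and every subvariety of $\mathcal C_N(X)$ is of general type.

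Finally, for $r=1$, part (iii) says that a rational surface in $X$ carrying a pencil of curves of degree at most $N$ has degree at most $k$. The curves of the pencil may be singular and of any genus.

*Proof of Theorem 1.* We may assume $n\ge r+2$, since otherwise $\mathcal C_N(X)$ is empty. Call a positive quantity *bounded* if it is at most $N^c$, where $c$ depends only on $r$. The constants implied by $O(\ )$ are bounded. We shall require finitely many times that $d$ exceed a bounded quantity; these requirements, and the constant in (2) below, determine $A$. Note that
$$n\le D\le d^s,\qquad D=\frac{d^s}{s!}+O(d^r),\qquad D-n-1\ge \frac{d^s}{(N+1)\,s!}.\tag{1}$$

Fix a moving subvariety and a nonzero movable curve class $\alpha$ on $Y$, that is, a class nonnegative on effective divisors. Put
$$\kappa=K_Y\cdot\alpha,\qquad h=H_Y\cdot\alpha>0.$$
For (ii) it is enough to show, when $f(Y)\not\subset Z$, that
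$$\kappa\ge d^sh/C\quad\text{with $C$ bounded.}\tag{2}$$

Degrees of sheaves on $Y$ are taken with respect to $\alpha$. Torsion-free sheaves have Harder–Narasimhan filtrations, and a tensor product of semistable sheaves is semistable modulo torsion [13]. The *slopes* of a torsion-free sheaf $E$ are those of its Harder–Narasimhan factors, each counted as often as the rank of the factor. We write $E^{\ge t}$ for the step of the filtration formed by the slopes $\ge t$, and identify saturated subsheaves with their generic fibres. We use the following facts.

- A quotient of $E$ of rank $\rho$ has degree at least the sum of the $\rho$ smallest slopes of $E$.
- Subsheaves of trivial bundles have slopes $\le0$. If $E$ is generically generated by sections, its slopes are $\ge0$, and its subsheaves have degree at most $\deg E$.
- An $\mathcal O_Y$-bilinear map $E\times E'\to E''$ sends $E^{\ge t}\times E'^{\ge t'}$ into $E''^{\ge t+t'}$.
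- If all slopes of $E$ are at least $-\lambda$, then
$$\int_{-\lambda}^\infty \operatorname{rk}E^{\ge t}\,dt=\deg E+\lambda\operatorname{rk}E.\tag{3}$$

Let $\mathbb K=\mathbb C(Y)$, and let $S=\bigoplus S_j$ be the homogeneous coordinate ring of $\mathbb P^n$. For a $\mathbb K$-subvariety $W\subset\mathbb P^n_{\mathbb K}$ of dimension $p$, possibly geometrically reducible, let $I_j(W)\subset S_j\otimes\mathcal O_Y$ be the saturated subsheaf of forms vanishing on $W$. Set
$$B_j(W)=(S_j\otimes\mathcal O_Y)/I_j(W).$$
Intersect the closure $\overline W\subset Y\times\mathbb P^n$ with $p+1$ general hyperplanes and push forward to $Y$. The degree of the resulting divisor is the *height* of $W$. The generic member $\Gamma\subset X_{\mathbb K}$ of our family is geometrically integral and has height $h$.

To differentiate, choose derivations of the field $\mathbb C$ dual to the coefficients of $F$. Let $\mathcal T$ be the sheaf of derivations of $\mathcal O_Y$ whose restriction to $\mathbb C$ is an $\mathcal O_Y$-linear combination of these. Derivations act on forms coefficientwise. As $Y$ is smooth, there is an exact sequence
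$$0\to T_Y\to\mathcal T\xrightarrow{\ \theta\mapsto\theta F\ }S_d\otimes\mathcal O_Y\to0,$$
so $\deg\mathcal T=-\kappa$. Let $\mathcal T_W\subset\mathcal T$ consist of the derivations preserving the ideal of $W$.

We need three lemmas. The first collects estimates for a single variety.

**Lemma 1.2.** *Let $W$ have dimension $p\in\{r,s\}$, bounded degree $q$ and height $w$. Write $I_j=I_j(W)$ and $B_j=B_j(W)$. For all $j\ge1$:*

(a) $\operatorname{rk}B_j=q\,j^p/p!+O(j^{p-1})$ *and* $\deg B_j=w\,j^{p+1}/(p+1)!+O(wj^p)$.

(b) *All slopes of $I_j$ are $\ge -O(w)$.*

(c) $\operatorname{rk}(\mathcal T/\mathcal T_W)=O(n)$ *and* $-\deg\mathcal T_W\le\kappa+(n+1)\deg B_1+O(w)$.

(d) *If $W$ is geometrically integral, then $\deg B_1\le w$.*

(e) *If $w>0$ and $t\ge0$, then $B_j^{\ge t}$ has corank $O((1+t/w)j^{p-1})$ in $B_j$.*

Given $0<\eta<1$ with $1/\eta$ bounded, call $\Gamma$ *$\eta$-degenerate* if more than $\eta d^s$ slopes of $I_d(\Gamma)$ are less than $-\eta h$.

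**Lemma 1.3.** *If $\Gamma$ is $\eta$-degenerate, it lies in a $\mathbb K$-subvariety $\Sigma\subset\mathbb P^n_{\mathbb K}$ of dimension $s$ and bounded degree such that all slopes of $I_d(\Sigma)$ are $\ge-\eta h$.*

**Lemma 1.4.** *If moreover $\Sigma\not\subset X_{\mathbb K}$, then (2) holds.*

Granting these for the moment, we finish the proof of the theorem.

Suppose that $W\subset X_{\mathbb K}$ is as in Lemma 1.2 and that its Chow point defines a generically finite map on $Y$. A vector field preserving the ideal of $W$ kills the ratios of the Plücker coordinates of every $I_j(W)$. These generate a field of definition of $W$, so the vector field is zero. Thus $\mathcal T_W\cap T_Y=0$. Since $F\in I_d(W)$, the map $\theta\mapsto\theta F$ embeds $\mathcal T_W$ in $I_d(W)$, with corank $O(n)$. Lemma 1.2(c) now gives
$$\kappa\ \ge\ \deg B_d(W)+\deg\big(I_d(W)/\mathcal T_W\big)-(n+1)\deg B_1(W)-O(w).\tag{4}$$

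Apply this to $\Gamma$. If $\Gamma$ is not $\eta$-degenerate, then by Lemma 1.2(b)
$$\deg\big(I_d(\Gamma)/\mathcal T_\Gamma\big)\ge -O(n)\,\eta h-\eta d^s\,O(h).$$
By (a), (d) and (1) it follows that
$$\kappa\ge\big(D-n-1-O(d^r)-O(\eta d^s)\big)h,$$
with constants independent of $\eta$. In view of (1), we can fix $\eta$, with $1/\eta$ bounded, so that this implies (2). Together with Lemmas 1.3 and 1.4, this proves:

$(*)$ *Either (2) holds, or $\Gamma\subset\Sigma\subset X_{\mathbb K}$ for an $s$-fold $\Sigma$ of bounded degree.*

We now count dimensions over $\mathbb C$. An $s$-fold of bounded degree $q$ spans a linear space of dimension at most $q+r$. Within its span it depends on $O(1)$ parameters, as will be seen in the proof of Lemma 1.2(c). Hence these $s$-folds form a family of dimension at most $(q+s)(n+1)+O(1)$. By Lemma 1.2(a), each imposes $qD+O(d^r)$ conditions on forms of degree $d$. If $X$ contains one, then
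$$q(D-n-1)\le s(n+1)+O(d^r),$$
so $q\le k$ by (1). Specializing to general points of $Y$, we see that the second alternative in $(*)$ forces $f(Y)\subset Z$. This proves (ii).

The set $Z$ is closed because Chow varieties are proper. Fix an $r$-fold $\Gamma_0\subset\mathbb P^n$ of degree at most $N$, and note that $k$ is bounded. The $s$-folds of degree $q\le k$ containing $\Gamma_0$ form a family of dimension at most $qn+O(1)$, since their spans contain a fixed $r$-plane. Each imposes $qD+O(d^r)$ conditions on the forms of degree $d$ vanishing on $\Gamma_0$. By (1), a general such form vanishes on none of them.

Thus, in the variety of pairs consisting of an $r$-fold and a form vanishing on it, the closed condition defining $Z$ is nowhere dense. The same then holds in the generic fibre over the space of forms, which proves (i).

In (iii) we have $\kappa\le0$, so $(*)$ provides $\Sigma\subset X_{\mathbb K}$, of height $w$ say. If $w>0$, its Chow point is nonconstant. Then (4) and Lemma 1.2 give
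$$\kappa\ge\big(d^{s+1}/(s+1)!-O(d^s)\big)w>0,$$
a contradiction. So $\Sigma$ is constant. It is then the $s$-fold swept out by the family, and its degree is at most $k$ by the count above. ∎

*Proof of Lemma 1.2.* (a) We compare $W$ with a hypersurface, as is customary in bounding Hilbert functions (cf. [5]). Let $S'\subset S$ be the subring generated by $p+2$ general complex linear forms. Complex points are dense in Grassmannians over $\mathbb K$, so the corresponding projection maps $W$ birationally onto a hypersurface in $\mathbb P^{p+1}_{\mathbb K}$. Outside a subset of codimension two of $Y$, which we may discard, $\overline W$ misses the centre of projection.

The equation $P$ of the image therefore spans a line subbundle $\mathcal L\subset S'_q\otimes\mathcal O_Y$ of degree $-w$, and $B=\bigoplus B_j$ is a finite birational extension of $B'=(S'\otimes\mathcal O_Y)/(\mathcal L)$. We have
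$$\operatorname{rk}B'_j=\sum_{0\le i<q,\ i\le j}\binom{j-i+p}{p},\qquad \deg B'_j=w\binom{j-q+p+1}{p+1}.\tag{5}$$
Here and below $\binom ab=0$ for $a<b$. Since $B'_j\subset B_j$ and $B_j$ is generated by sections, these are lower bounds for the rank and degree of $B_j$. They hold whether or not $q$ is bounded.

The partial derivatives of $P$ lie in the conductor of $B'$. Indeed, at a point of codimension one of $Y$, the polynomial $P$ is monic in a general coordinate, and the derivative of a monic equation over a normal ring multiplies the normalization into the hypersurface ring. A nonzero partial derivative therefore gives an injection
$$\mathcal L\otimes B_j\to B'_{j+q-1}.$$
Hence $\operatorname{rk}B_j\le\operatorname{rk}B'_{j+q-1}$ and $\deg B_j\le\deg B'_{j+q-1}+w\operatorname{rk}B_j$. This proves (a).

(b) Let $W_i$ be a general linear section of $W$ of dimension $i$. It is geometrically reduced, and induction on $i$ gives $h^0(\mathcal O_{W_i}(m))\le q\binom{m+i}{i}$ for $m\ge0$. The ideal sheaf of $W_0$ is $q$-regular. If that of $W_{i-1}$ is $m$-regular, then that of $W_i$ is $(m+h^1(\mathcal I_{W_i}(m-1)))$-regular [19, Lecture 14]. Moreover $h^1(\mathcal I_{W_i}(m-1))\le h^0(\mathcal O_{W_i}(m-1))$. So the ideal $I$ of $W$ is generated in degrees at most some bounded $u$.

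For $j\le u$, the slopes of $I_j$ are nonpositive with sum $-\deg B_j=-O(w)$. For $j>u$, the map $I_u\otimes S_{j-u}\to I_j$ is generically surjective. This proves (b).

(c) A derivation $\theta$ induces a homomorphism of graded $S\otimes\mathcal O_Y$-modules
$$\varphi_\theta:I\to B,\qquad G\mapsto\theta G \bmod I.$$
It is $\mathcal O_Y$-linear in $\theta$, and vanishes exactly when $\theta\in\mathcal T_W$. Let $\mathcal T'$ be the kernel of $\mathcal T\to\mathcal Hom(I_1,B_1)$. The target is generically generated by sections, and has rank $O(n)$ and degree $(n+1)\deg B_1$. These numbers bound the rank and degree of $\mathcal T/\mathcal T'$.

At its generic point, $W$ is cut out in its linear span by fewer than $\operatorname{rk}B_1$ elements of $I_u$. As $B$ is a domain, the map $\varphi_\theta$, for $\theta\in\mathcal T'$, is determined by its values on these elements. Thus $\mathcal T'/\mathcal T_W$ has bounded rank. It embeds in $\mathcal Hom(I_u,B_u)$, whose slopes are at most $2\deg B_u=O(w)$. This proves (c).

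In the same way, a section of the normal sheaf of $W$ in its span is determined by a bounded number of sections of $\mathcal O_W(u)$. This gives the bound on the number of parameters used earlier.

(d) The sheaf $B_1$ is generated by sections and has rank at least $p+1$. So $p$ general complex linear forms $z_1,\dots,z_p$ span a trivial subbundle outside codimension two, and the quotient has degree $\deg B_1$. Since $W$ is geometrically integral, $W\cap\{z=0\}$ consists geometrically of $q$ points which span the corresponding section of the span of $W$.

Pass to a finite normal cover of $Y$ over which these points are rational, and measure degrees by push-forward, divided by the degree of the cover. Evaluation embeds $B_1/(z)$, in codimension one, into the direct sum of the rank-one quotients defined by the points. This sum is generated by sections and has degree at most $w$.

(e) By (5), $B_q$ has degree at least $w$, and its rank is bounded. So there is a nonzero $G\in B_q^{\ge w/C}$ with $C$ bounded. Put $m=\lceil Ct/w\rceil$. If $mq<j$, then $G^mB_{j-mq}\subset B_j^{\ge t}$, and (a) gives the result. If $mq\ge j$, the rank of $B_j$ already satisfies the required bound. ∎

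*Proof of Lemma 1.3.* Put $J_i=I_i(\Gamma)^{\ge-\eta h}$. Then $S_1J_i\subset J_{i+1}$. The slopes of $I_i(\Gamma)$ are nonpositive with sum $-O(i^sh)$. Hence there is a bounded $L$ such that
$$\operatorname{rk}\big((S_i\otimes\mathcal O_Y)/J_i\big)\le Li^s\qquad(i\ge1).\tag{6}$$
Set $q_0=2^s s!\,L$. Let $j$ be a bounded integer, to be taken sufficiently large. In particular we require $j>2q_0$ and $\binom{j+s+1}{s+1}>Lj^s$. The sum below is at least $\min(\nu,j/2)(j/2)^s/s!$, so
$$\sum_{0\le i<\nu,\ i\le j}\binom{j-i+s}{s}\le Lj^s\quad\Longrightarrow\quad \nu\le q_0.\tag{7}$$

Let $E=S_{\mathbb K}/(J_1,\dots,J_j)$. We first show that $\dim\operatorname{Proj}E\ge s$. Write
$$\dim E_j=\sum_{i=1}^j\binom{k_i}{i},\qquad k_j>\dots>k_1\ge0 .$$
By (6), all $k_i-i$ are at most $s$. By (7), at most $q_0$ of them equal $s$. Green's restriction theorem [14] bounds the dimension in degree $j$ of the quotient by a general linear form by $\sum\binom{k_i-1}{i}$. Applying it $s$ times, we find that the quotient $\overline E$ of $E$ by $s$ general linear forms satisfies $\dim\overline E_j\le q_0<j$.

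By Macaulay's theorem, $\dim\overline E_i$ is nonincreasing for $i\ge j$. By Gotzmann's persistence theorem, if two consecutive values in this range agree, so do all later ones (see [14] for both).

Suppose $\dim\operatorname{Proj}E<s$. Then $\overline E$ is Artinian, so its Hilbert function decreases strictly from degree $j$ until it vanishes. With (6), this shows that $\dim_{\mathbb K}\overline E$ is bounded. Thus $E$ has a bounded number of generators as a module over a polynomial ring in $s$ variables, and $\dim E_d=O(d^r)$. But degeneracy gives $\dim E_d>\eta d^s$, a contradiction for $d$ large.

Let $\Sigma$ be a reduced irreducible component of $\operatorname{Proj}E$ of dimension at least $s$. Then $J_i\subset I_i(\Sigma)$ for $i\le j$, so $\operatorname{rk}B_j(\Sigma)\le Lj^s$. Our choice of $j$ forces $\dim\Sigma=s$. By (5) and (7), its degree $q$ is at most $q_0$. Let $w$ be its height. In the rest of this proof the implied constants do not depend on $j$.

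We next show that $\Gamma\subset\Sigma$. Otherwise take $S'$, $P$ and $\mathcal L$ for $\Sigma$ as in the proof of Lemma 1.2(a). A general centre of projection misses the join of $\Sigma$ with a chosen geometric point of $\Gamma\setminus\Sigma$, so $P$ does not vanish on $\Gamma$. Put $I'_i=I_i(\Gamma)\cap(S'_i\otimes\mathcal O_Y)$. Then
$$\operatorname{rk}I'_j\ge\binom{j+s+1}{s+1}-O(j^r),\qquad \deg I'_j\ge-\deg B_j(\Gamma)=-O(j^sh).$$
For $j$ large, the largest slope of $I'_j$ is therefore at least $-\eta h$.

Take the least $i\le j$ with $(I'_i)^{\ge-\eta h}\ne0$. This sheaf lies in $J_i\subset I_i(\Sigma)$, so its elements are divisible by $P$. Since the ideal of $\Gamma$ is prime, the quotients by $P$ lie in $I'_{i-q}$. By Gauss's lemma, $(I'_i)^{\ge-\eta h}$ is isomorphic in codimension one to $\mathcal L\otimes\mathcal E$ for a subsheaf $\mathcal E\subset I'_{i-q}$. As $\deg\mathcal L\le0$, the slopes of $\mathcal E$ are at least $-\eta h$. This contradicts the choice of $i$.

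Finally we bound $w$. We have $-\deg J_j\le-\deg I_j(\Gamma)=O(j^sh)$. By (6) and Lemma 1.2(b), $\deg(I_j(\Sigma)/J_j)\ge-O(j^sw)$. Hence
$$\Big(\frac{j^{s+1}}{(s+1)!}-O(j^s)\Big)w\le\deg B_j(\Sigma)=-\deg J_j-\deg\big(I_j(\Sigma)/J_j\big)\le O(j^s)(h+w).$$
For $j$ large this gives $w=O(h/j)$. By Lemma 1.2(b), the slopes of $I_d(\Sigma)$ are then at least $-\eta h$. ∎

*Proof of Lemma 1.4.* Let $q$ and $w$ be the degree and height of $\Sigma$, and write
$$B_j=B_j(\Sigma),\qquad M_j=I_j(\Gamma)/I_j(\Sigma)\subset B_j .$$
Thus $M$ is a graded ideal of the domain $B$, and $F$ is a nonzero global section of $M_d$. Each $M_j$ carries its own Harder–Narasimhan filtration, which we shall compare with that of $B_j$. Since $\Gamma$ is a component of $\Sigma\cap X_{\mathbb K}$, Bézout's theorem gives
$$h\le dw.\tag{8}$$

Let $0<\beta<1/2$, with $1/\beta$ bounded, be a number to be fixed below. Put
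$$\delta=\frac\eta4,\qquad \epsilon=\frac{\delta\beta^s}{4\,s!},\qquad a=\frac{(1+\epsilon)h}{q},\qquad b=\lceil\beta d\rceil .$$
By Lemma 1.2(a), for $c\ge1$,
$$\operatorname{rk}M_c=q\,c^s/s!+O(c^r),\qquad \deg M_c\ge-h\big(c^s/s!+O(c^r)\big).$$
So for a suitable bounded $c$ there is a nonzero $G\in M_c^{\ge-a}$. For all $j$ and $t$ we then have
$$G\cdot B_{j-c}^{\ge t+a}\subset M_j^{\ge t}.\tag{9}$$

The assumption on $I_d(\Sigma)$ shows that $I_d(\Gamma)/I_d(\Gamma)^{\ge-\eta h}$ is a quotient of $M_d$. Hence $M_d^{\ge-\eta h}$ has corank greater than $\eta d^s$. Since $\operatorname{rk}M_d-\operatorname{rk}B_{d-c}=O(d^r)$, we deduce from (9) that
$$\operatorname{rk}B_{d-c}^{\ge a-\eta h}\le\operatorname{rk}B_{d-c}-\eta d^s/2.\tag{10}$$
In particular $a>\eta h$. As $a\le2h$, comparison of (10) with Lemma 1.2(e) gives
$$w\le C_1h/d,\tag{11}$$
where $C_1$ is bounded and does not depend on $\beta$.

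**Claim 1.** *There is a nonzero $g\in B_b\otimes\mathbb K$ with $Fg\in B_{d+b}^{\ge a-\delta h}$.*

*Proof of Claim 1.* Put $j=d+b\le2d$. By Lemma 1.2(b), there is $\lambda=O(h)$, with $\lambda\ge a$, such that the slopes of $M_j$ are at least $-\lambda$. By (9), the function
$$\Delta(t)=\operatorname{rk}M_j^{\ge t}-\operatorname{rk}B_{j-c}^{\ge t+a}$$
is nonnegative. By (3), its integral over $[-\lambda,\infty)$ is
$$\big(\deg B_j-\deg B_{j-c}\big)+\big(a\operatorname{rk}B_{j-c}-\deg B_j(\Gamma)\big)+\lambda\big(\operatorname{rk}M_j-\operatorname{rk}B_{j-c}\big).$$
By Lemma 1.2(a) and (11), the first and third terms are $O(d^rh)$, and the second is $\epsilon hj^s/s!+O(d^rh)$. The integral is therefore at most $3\epsilon d^sh$ for $d$ large. So some $t\in[-\delta h,0]$ satisfies
$$\Delta(t)\le 3\epsilon d^s/\delta<\beta^sd^s/s!\le\operatorname{rk}B_b .$$

Now $F\in M_d^{\ge0}$ and $B_b=B_b^{\ge0}$, so $F\cdot B_b\subset M_j^{\ge t}$. Its dimension exceeds the codimension of $G\cdot B_{j-c}^{\ge t+a}$ in $M_j^{\ge t}$. These two subspaces therefore have a nonzero common element $Fg$. Since $G\in B_c=B_c^{\ge0}$, this element lies in $B_j^{\ge a-\delta h}$. This proves Claim 1.

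The sheaf $\mathcal T_\Sigma$ acts on $B$ by derivations. Put $T=\mathcal T_\Sigma^{\ge-\delta h}$, and let $U\subset B_d$ be the image of $T$ under $\theta\mapsto\theta F$.

**Claim 2.** *For a suitable choice of $\beta$, the corank of $U$ in $B_d$ is at least $\eta d^s/4$.*

*Proof of Claim 2.* By the Leibniz rule, the map
$$T\times B_j^{\ge t}\to B_j/B_j^{\ge t},\qquad(\theta,v)\mapsto\theta v,$$
is $\mathcal O_Y$-bilinear. Hence $\theta(B_j^{\ge t})\subset B_j^{\ge t-\delta h}$ for $\theta\in T$. With $g$ as in Claim 1, we obtain
$$g^2\,\theta F=g\,\theta(Fg)-(Fg)\,\theta g\ \in\ B_{d+2b}^{\ge a-2\delta h}.$$
Since $B$ is a domain,
$$\operatorname{rk}U\le\operatorname{rk}B_{d+2b}^{\ge a-2\delta h}.\tag{12}$$

Multiplication by a nonzero element of $B_{2b+c}$ shows that $\operatorname{rk}B_{d+2b}^{\ge t}-\operatorname{rk}B_{d-c}^{\ge t}$ is nonnegative. By (3), Lemma 1.2(a) and (11), its integral over $[0,\infty)$ is
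$$\deg B_{d+2b}-\deg B_{d-c}\le C_2\,\beta d^sh$$
for $d$ large. Here $C_2\ge1$ is bounded and independent of $\beta$.

Fix $\beta=\delta\eta/(4C_2)$. Then the integrand is at most $\eta d^s/4$ at some $t\in[a-3\delta h,\,a-2\delta h]$. By (12) and (10),
$$\operatorname{rk}U\le\operatorname{rk}B_{d+2b}^{\ge t}\le\operatorname{rk}B_{d-c}^{\ge a-\eta h}+\eta d^s/4\le\operatorname{rk}B_d-\eta d^s/4 .$$
This proves Claim 2.

To finish, we check that $\mathcal T_\Sigma\cap T_Y=0$. A vector field in this intersection kills $F$, so it preserves the ideal generated by $I(\Sigma)$ and $F$. In characteristic zero, a derivation preserving an ideal of a Noetherian ring preserves its minimal primes [21]. The vector field therefore preserves $I(\Gamma)$, and so it is zero. Thus $\mathcal T_\Sigma$ embeds in $S_d\otimes\mathcal O_Y$, and its slopes are nonpositive. By Lemma 1.2(a), (c) and (1),
$$-\deg T\le-\deg\mathcal T_\Sigma\le\kappa+O(d^sw).\tag{13}$$

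We may assume $\kappa\le d^sh$. Then (11) and (13) show that $\mathcal T_\Sigma$ has only $O(d^s)$ slopes less than $-\delta h$. So $(S_d\otimes\mathcal O_Y)/T$ has rank $O(d^s)$. Consider the exact sequence
$$I_d(\Sigma)\to(S_d\otimes\mathcal O_Y)/T\to B_d/U\to0 .$$
By Lemma 1.2(b), the image of the first map has degree at least $-O(d^sw)$. By Lemma 1.2(e), there is a bounded $C_3$ such that at most $\eta d^s/8$ slopes of $B_d$ are less than $dw/C_3$. All slopes of $B_d$ are nonnegative, so Claim 2 gives
$$\deg(B_d/U)\ge\frac{\eta\,d^{s+1}w}{8C_3}.$$
Combining these estimates with (13) and then (8), we get, for $d$ large,
$$\kappa\ \ge\ \frac{\eta\,d^{s+1}w}{8C_3}-O(d^sw)\ \ge\ \frac{\eta\,d^{s+1}w}{16C_3}\ \ge\ \frac{\eta\,d^sh}{16C_3}.$$
This is (2). ∎

## 2. Moving rational curves

We now take $r=1$, so that $D=d(d+1)/2$. Recall that $R_e(X)$ is the space of smooth rational curves of degree $e$ on $X$. By a rational curve in $R_e(X)$ we mean a nonconstant rational map $\mathbb P^1\dashrightarrow R_e(X)$. As in [2], the curve is thus allowed to meet the boundary of a compactification.

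**Theorem 2.** *There are absolute constants $\gamma>0$ and $n_0$ such that the following holds. Let $n\ge n_0$ and $1\le e\le n^\gamma$, and let $X\subset\mathbb P^n$ be a very general hypersurface of any degree $d$. Then $R_e(X)$ contains a rational curve if and only if*
$$\begin{aligned}(d+1)(d+2)&\le 6n-12 &&\text{for } e=1,2,\\ (d+1)^2&\le 4n-3 &&\text{for } e\ge3.\end{aligned}\tag{14}$$
*When (14) fails, every subvariety of $R_e(X)$ is of general type.*

The first inequality says that $X$ contains a plane, and the second that it contains a smooth quadric surface. So $R_e(X)$ is hyperbolic unless one of the two simplest rational surfaces prevents it. For conics and twisted cubics, the bounds of [2] exclude rational curves when $d^2$ exceeds about $12n$; the true thresholds are about $6n$ and $4n$. For $e=10$ the bound of about $110n$ is likewise replaced by $4n$.

*Proof of Theorem 2.* Suppose first that (14) fails. Let $A=A(1)$, $\gamma=1/(2A)$ and $N=\max(e,2)$. As $n\to\infty$, we have $D\ge(3-o(1))n$ if $e\le2$, and $D\ge(2-o(1))n$ if $e\ge3$. For $n$ large it follows that $d\ge\sqrt n\ge N^A$ and $D\ge\frac32(n+1)$. Theorem 1 therefore applies, with $k<2$ if $e\le2$ and $k<3$ if $e\ge3$.

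Planes form a family of dimension $3n-6$, and each imposes $\binom{d+2}{2}$ conditions. So for $e\le2$ the hypersurface contains no plane, and $Z$ is empty.

Integral quadric surfaces form a family of dimension $4(n-3)+9=4n-3$, and each imposes $(d+1)^2$ conditions. So for $e\ge3$ the hypersurface contains no quadric surface, and $Z$ consists of plane curves. A smooth rational curve of degree at least three is not planar.

In both cases $R_e(X)$ maps injectively to $\mathcal C_N(X)\setminus Z$. By Theorem 1(ii), all its subvarieties are of general type.

Conversely, suppose (14) holds. If $e\le2$, then $X$ contains a plane [11], and we take a pencil of lines or conics in it. If $e\ge3$, it suffices to find a smooth quadric surface in $X$, since a general pencil of curves of type $(1,e-1)$ on it is a rational curve in $R_e(X)$. The case $d=1$ is clear, so let $d\ge2$.

Fix a smooth quadric surface $Q\subset\mathbb P^n$. Its normal bundle is $\mathcal O_Q(2)\oplus\mathcal O_Q(1)^{n-3}$. The variety of pairs consisting of a smooth quadric and a form vanishing on it is smooth. Its projection to the space of forms has surjective differential at some point provided that
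$$H^0(\mathcal O_Q(2))\oplus H^0(\mathcal O_Q(1))^{n-3}\to H^0(\mathcal O_Q(d)),\qquad(v_i)\mapsto\sum_{i=0}^{n-3} v_ig_i,\tag{15}$$
is onto for general $g_0\in H^0(\mathcal O_Q(d-2))$ and $g_1,\dots,g_{n-3}\in H^0(\mathcal O_Q(d-1))$.

For a hyperplane $\Pi\subset H^0(\mathcal O_Q(d))$, we count the linear conditions on $(g_i)$ which force the image of (15) into $\Pi$.

Suppose $\Pi$ contains no subspace $v\cdot H^0(\mathcal O_Q(d-2))$ with $0\ne v\in H^0(\mathcal O_Q(2))$. Then it also contains no subspace $\ell\cdot H^0(\mathcal O_Q(d-1))$ with $\ell\neq0$ linear. So there are $9$ conditions on $g_0$ and $4$ on each other $g_i$, making $4n-3$ in all. By (14), this exceeds the dimension $(d+1)^2-1$ of the space of hyperplanes.

The remaining hyperplanes form a family of dimension at most $8+(4d-1)$. Each imposes at least one condition on each of $g_1,\dots,g_{n-3}$. Since $d<2\sqrt n$, we have $4d+7<n-3$ for $n$ large.

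Thus for general $(g_i)$ the image of (15) lies in no hyperplane. The projection is dominant, and $X$ contains a smooth quadric surface. ∎

**Remark.** The restriction on $e$ enters through Lemma 1.2, whose error terms grow with the degree of the moving curve. If that curve lies on no hypersurface of degree $d$ other than $X$, then $B_d(\Gamma)$ is trivial and (4) gives no information. A different argument would be needed for curves of such large degree.
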